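\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fmod}{mod}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Hb}{\Hom^{\bullet}}
\newcommand{\one}{\mathbf{1}}

\title{\Large\bf Higher Auslander Algebras of Superlinear Global Dimension}
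\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For any field $K$ and any $m\geq 1$, we construct a connected higher Auslander $K$-algebra with $s=4^m$ simple modules whose global and dominant dimensions are equal to
$$\frac{(6m+4)4^m-4}{9}>\frac13\,s\log_2 s .$$
Thus the bound $2s-2$, which holds for Nakayama algebras of finite global dimension and for quasi-hereditary algebras, fails for higher Auslander algebras, and so does every other linear bound. Our algebras are the endomorphism algebras of maximal orthogonal modules $\Lambda\oplus X$, where $\Lambda$ is self-injective and $X$ is indecomposable. In particular, the degree of a maximal orthogonal subcategory of $\fmod\Lambda$ is not bounded linearly in the number of simple $\Lambda$-modules, even if the subcategory contains just one non-projective indecomposable module.
\end{abstract}

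\section{Introduction}

Iyama's higher Auslander-Reiten theory [Iy1] takes place in maximal $(d-1)$-orthogonal subcategories, now also called $d$-cluster tilting subcategories. When such a subcategory has an additive generator, its endomorphism algebra is a higher Auslander algebra, and every higher Auslander algebra arises in this way [Iy2]. A basic problem of the theory is to decide for which algebras, and for which $d$, these subcategories exist (see [Iy3, Section 2.5], [HuZ] and [DI]). We are concerned with the numerical side of this problem: how large can $d$ be in comparison with the number of simple modules?

Huang and Zhang [HuZ] treated the $(n-1)$-Auslander algebras of global dimension $n$ over which the direct sums of projective and injective modules form a maximal $(n-1)$-orthogonal subcategory. They showed that a connected algebra of this kind over an algebraically closed field is a Nakayama algebra with $n+1$ simple modules, exactly one of which has projective dimension $n$. A linear bound persists in much larger classes. An algebra of finite global dimension with $s$ simple modules has global dimension at most $2s-2$ if it is a Nakayama algebra [Gu] or quasi-hereditary [DR], and there are higher Auslander algebras attaining this value [MMZ]. We know of no higher Auslander algebra in the literature that exceeds it.

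Taken one at a time, neither the global nor the dominant dimension is controlled by $s$. There are algebras with two simple modules and arbitrarily large finite global dimension [G], and a non-self-injective algebra of infinite dominant dimension has recently been announced [O]. For a higher Auslander algebra the two dimensions have to be finite and equal. We prove that even then there is no linear bound.

\begin{theorem}\label{main}
Let $K$ be a field, and let $m\geq1$ and $j\geq 3$ be integers with $j\equiv 3 \pmod{2^{2m-1}}$. Put
$$s=j\cdot\frac{4^m-1}{3}+1,\qquad n=\frac{6m+4-4^{1-m}}{9}\cdot s .$$
Then there are a connected self-injective $K$-algebra $\Lambda$ with $s-1$ simple modules and an indecomposable module $X\in\fmod\Lambda$ with the following properties.

{\rm(1)} $\add(\Lambda\oplus X)$ is a maximal $(n-2)$-orthogonal subcategory of $\fmod\Lambda$.

{\rm(2)} $\Gamma=\End_\Lambda(\Lambda\oplus X)$ is a connected $(n-1)$-Auslander algebra with $\gldim\Gamma=n$. It has $s$ simple modules, exactly one of which has projective dimension $n$.
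\end{theorem}

For $j=3$ we get $s=4^m$ and $n>\frac13 s\log_2s$. The first member of this series beyond the bound $2s-2$ has $64$ simple modules and global dimension $156$. The subcategories in (1) are as small as they can be, since $\add\Lambda$ is never maximal orthogonal over a non-semisimple self-injective algebra. We do not decide whether some faster growing function of $s$ bounds $n$.

Section 2 contains the definitions and the known results that we need on derived categories and repetitive algebras.

In Section 3, we consider the $j$-fold trivial extension $T_j(A)$ of an algebra $A$ of finite global dimension. Darp\"o and Iyama [DI] produced maximal orthogonal modules over $T_j(A)$ from fractionally Calabi-Yau algebras $A$, and this connection was developed further in [CDIM] and [CIM]. The modules in that construction of [DI] contain all of $A$ as a direct summand. We give conditions under which a single indecomposable summand suffices: its orbit under a power of the shifted Serre functor should run through a full exceptional sequence. The ratio $n/s$ is then one plus the Calabi-Yau dimension of $A$. So the problem is to meet these conditions in arbitrarily large Calabi-Yau dimension.

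In Sections 4 and 5, we do this with graded matrix factorizations of
$$x_1^2+x_1x_2^2+x_2x_3^2+\cdots+x_{r-1}x_r^2,\qquad r=2m-1 .$$
We use two different exceptional sequences in this category. The first one is strong and defines $A$; it is modelled on the construction of Hirano and Ouchi [HO]. The second one consists of degree shifts of a single object and is due to Aramaki and Takahashi [AT]. Both papers work in characteristic zero, and we give proofs of what we need over any field. The point which links the two sequences to maximal orthogonal subcategories is that the cube of the shifted Serre functor advances the second sequence by exactly one step, up to a shift which removes all extensions in the relevant degrees. Theorem \ref{main} is proved in Section 5, which ends with its consequences and some examples.

\section{Higher Auslander algebras and repetitive algebras}

Here we fix the notation and state the general results used later.

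All algebras are finite-dimensional over a field $K$, except for the graded rings in Sections 4 and 5. We write $\fmod\Lambda$ for the category of finitely generated right $\Lambda$-modules and put $\mathbb D=\Hom_K(-,K)$. Simple modules are counted up to isomorphism. In a triangulated category we put $\Ext^p(Y,Z)=\Hom(Y,Z[p])$, and $\Hb(Y,Z)$ denotes the graded vector space $\bigoplus_{p\in\Z}\Hom(Y,Z[p])$. A set of objects \emph{generates} the category if it lies in no proper thick subcategory.

\begin{definition}[{[Iy1], [Iy4]}]
Let $d\geq2$. A functorially finite subcategory $\mathscr C$ of $\fmod\Lambda$, or of a triangulated category, is \emph{maximal $(d-1)$-orthogonal} if
$$\mathscr C=\{Y\mid \Ext^p(\mathscr C,Y)=0\text{ for }0<p<d\}=\{Y\mid \Ext^p(Y,\mathscr C)=0\text{ for }0<p<d\}.$$
An algebra $\Gamma$ is a \emph{$d$-Auslander algebra} if $\gldim\Gamma\leq d+1$ and the terms $I^0(\Gamma),\dots,I^d(\Gamma)$ of its minimal injective resolution are projective.
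\end{definition}

\begin{lemma}[{[Iy2, Theorem 0.2]}]\label{corr}
If $\add V$ is a maximal $(d-1)$-orthogonal subcategory of $\fmod\Lambda$, then $\End_\Lambda(V)$ is a $d$-Auslander algebra.
\end{lemma}

A $d$-Auslander algebra of global dimension at most $d$ is semisimple. Hence $\gldim\End_\Lambda(V)=d+1$ in Lemma \ref{corr}, unless $\Lambda$ is semisimple.

Let $A$ be a basic algebra of finite global dimension with $\rho$ simple modules, and let $\nu$ be the Serre functor of $D^b(\fmod A)$, so that $\mathbb D\Hom(Y,Z)\cong\Hom(Z,\nu Y)$. Let $\widehat A$ be the repetitive category of $A$ and $\widehat\nu$ its Nakayama automorphism. The \emph{$j$-fold trivial extension} $T_j(A)=\widehat A/\widehat\nu^{\,j}$ is a self-injective algebra with $j\rho$ simple modules, and it is connected if $A$ is. Under Happel's equivalence $D^b(\fmod A)\simeq\underline{\fmod}\,\widehat A$ [H], the functor induced by $\widehat\nu$ corresponds to $\nu[1]$. The push-down functor $F_*:\fmod\widehat A\to\fmod T_j(A)$ forgets a $\Z$-grading, so it sends non-projective indecomposable modules to non-projective indecomposable modules [GG].

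A subcategory is \emph{locally bounded} if each of its indecomposable objects has non-zero morphisms to and from only finitely many of its indecomposable objects.

\begin{lemma}[{[DI, Theorem 2.3]}]\label{cover}
Let $\mathscr U$ be a locally bounded maximal $(d-1)$-orthogonal subcategory of $D^b(\fmod A)$ with $(\nu[1])^j\mathscr U=\mathscr U$. Let $\mathscr S$ be a set of representatives of the $(\nu[1])^j$-orbits of indecomposable objects in $\mathscr U$, regarded as indecomposable $\widehat A$-modules. Then $T_j(A)\oplus\bigoplus_{Y\in\mathscr S}F_*Y$ is an additive generator of a maximal $(d-1)$-orthogonal subcategory of $\fmod T_j(A)$.
\end{lemma}

For classes of objects $\mathscr X$ and $\mathscr Y$, we denote by $\mathscr X*\mathscr Y$ the class of objects $Z$ admitting a triangle $X\to Z\to Y\to X[1]$ with $X\in\mathscr X$ and $Y\in\mathscr Y$. An object $T$ is \emph{silting} if it generates and $\Hom(T,T[p])=0$ for all $p>0$.

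\begin{lemma}[{[AI, Propositions 2.17 and 2.23]}]\label{silt}
Let $T\in D^b(\fmod A)$ be silting. If $\Hom(T,Y[p])=0$ for all $p>0$, then $Y\in\add T*\add T[1]*\cdots*\add T[q]$ for some $q\geq0$.
\end{lemma}

An object $Y$ is \emph{exceptional} if $\Hb(Y,Y)=K$. A sequence $Y_1,\dots,Y_\rho$ of exceptional objects is \emph{exceptional} if $\Hb(Y_i,Y_l)=0$ for $i>l$. It is \emph{strong} if moreover every $\Hb(Y_i,Y_l)$ is concentrated in degree $0$, and \emph{full} if it generates. The next lemma is a standard case of the tilting theorem.

\begin{lemma}[{[K]}]\label{tilt}
Let $Y_1,\dots,Y_\rho$ be a full strong exceptional sequence in an algebraic triangulated $K$-category $\D$, and let $T=\bigoplus_iY_i$. Then $A=\End(T)$ is a basic algebra of finite global dimension with $\rho$ simple modules, and there is a triangle equivalence $\D\simeq D^b(\fmod A)$ sending $T$ to $A$.
\end{lemma}

\section{Maximal orthogonal subcategories with one orbit}

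The aim of this section is the following criterion. Its proof adapts the argument of [Iy4, Theorem 1.23] to exceptional sequences.

\begin{theorem}\label{criterion}
Let $A$ be a basic algebra of finite global dimension with $\rho$ simple modules, let $j\geq1$ and $d\geq2$, and let $X_0\in D^b(\fmod A)$ be exceptional. Put $X_i=(\nu[1])^{ji}X_0$ for $i\in\Z$, and assume that

{\rm(a)} $X_0,\dots,X_{\rho-1}$ generate $D^b(\fmod A)$;

{\rm(b)} $\Hom(X_0,X_i[p])=0$ whenever $i>-\rho$ and $p>0$;

{\rm(c)} $\nu X_0\cong X_{-\rho}[d]$.

\noindent
Then $\add(T_j(A)\oplus F_*X_0)$ is a maximal $(d-1)$-orthogonal subcategory of $\fmod T_j(A)$.
\end{theorem}

\begin{proof}
By Lemma \ref{cover}, it is enough to show that $\mathscr U=\add\{X_i\mid i\in\Z\}$ is locally bounded and maximal $(d-1)$-orthogonal in $D^b(\fmod A)$.

Put $h=j\rho+1$. Condition (c) says that $(\nu[1])^hX_0\cong X_0[d+1]$. Therefore
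\begin{equation}\label{period}
X_{i+h}\cong X_i[j(d+1)]\quad\text{and}\quad \nu X_i\cong X_{i-\rho}[d]\qquad\text{for all }i\in\Z .
\end{equation}
Since $\gldim A<\infty$, all spaces $\Hb(Y,Z)$ are finite-dimensional. So for any object $Y$, the first isomorphism in (\ref{period}) gives $\Hom(X_i,Y)=0=\Hom(Y,X_i)$ for almost all $i$. Thus $\mathscr U$ is locally bounded and functorially finite.

By (b), we have
\begin{equation}\label{van1}
\Hom(X_i,X_l[p])=0\qquad\text{for }l>i-\rho\text{ and }p>0 .
\end{equation}
Serre duality gives $\mathbb D\Hom(X_i,X_l[p])\cong\Hom(X_l,X_{i-\rho}[d-p])$, and hence
\begin{equation}\label{van2}
\Hom(X_i,X_l[p])=0\qquad\text{for }l<i\text{ and }p<d .
\end{equation}
Together these show that $\Ext^p(\mathscr U,\mathscr U)=0$ for $0<p<d$. By (a) and (\ref{van1}), the object $U_l=X_l\oplus\cdots\oplus X_{l+\rho-1}$ is silting for every $l$.

Now let $Y$ be indecomposable with $\Ext^p(\mathscr U,Y)=0$ for $0<p<d$. Each $\Hb(U_l,Y)$ is non-zero, because $U_l$ generates. By (\ref{period}), it is concentrated in negative degrees for $l\ll0$ and in positive degrees for $l\gg0$. So we can choose $l$ such that $\Hb(U_l,Y)$ vanishes in positive degrees and $\Hb(U_{l+1},Y)$ does not. Then $\Hom(X_{l+\rho},Y[p])\neq0$ for some $p>0$, and the assumption on $Y$ forces $p\geq d$. By Serre duality, there is a non-zero morphism
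$$\alpha:Y\to X_l[d-p].$$
By Lemma \ref{silt}, there is a triangle $U\to Y\to Y'\to U[1]$ with $U\in\add U_l$ and $Y'\in\add U_l[1]*\cdots*\add U_l[q]$ for some $q\geq 1$. Since $X_l$ is exceptional, (\ref{van2}) shows that for $i\geq l$ and $e\geq0$ we have
$$\Hom(X_i[e],X_l[d-p])=0\quad\text{unless}\quad i=l,\ e=0\text{ and }p=d .$$
In particular $\Hom(Y',X_l[d-p])=0$, so the composite of $U\to Y$ with $\alpha$ is non-zero. It follows that $p=d$ and that this composite is non-zero on a direct summand $X_l$ of $U$. As $\End(X_l)=K$, the morphism $\alpha$ is a split epimorphism, and so $Y\cong X_l$.

Finally, $\mathbb D\Hom(X_{i+\rho},Y[d-p])\cong\Hom(Y,X_i[p])$ for all $i$, $p$ and $Y$. So the two orthogonality conditions in Definition 2.1 describe the same subcategory.
\end{proof}

\noindent{\it Remark.} The higher Auslander algebra obtained from Theorem \ref{criterion} has $h$ simple modules and global dimension $d+1$, and $\nu^hX_0\cong X_0[d+1-h]$. The ratio $(d+1)/h$ is therefore one plus the fractional Calabi-Yau dimension of $X_0$.

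\section{Matrix factorizations and the algebras $A_r$}

In this section we construct the algebras to which Theorem \ref{criterion} will be applied.

Let $R$ be a polynomial ring over $K$ whose variables have positive rational degrees, and let $f\in R$ be homogeneous of degree $1$. For $l\in\Q$, we denote by $(l)$ the degree shift, so that $N(l)_t=N_{l+t}$. A \emph{matrix factorization} $Y$ of $f$ is a sequence of finitely generated free $\Q$-graded $R$-modules $Y^p$ and degree zero maps $\partial^p:Y^p\to Y^{p+1}$ $(p\in\Z)$ such that
$$Y^{p+2}=Y^p(1),\qquad \partial^{p+2}=\partial^p(1),\qquad \partial^{p+1}\partial^p=f .$$
Morphisms and homotopies are required to be periodic in the same way. The homotopy category of matrix factorizations is an algebraic triangulated category, in which $[2]=(1)$.

Suppose that $R=R'[x]$ with $\deg x=w$, and write $f=f'+xb$ with $f'\in R'$ and $b\in R$. Let $\overline b\in R'$ be the value of $b$ at $x=0$. Reduction modulo $x$ is a triangle functor $\iota^*$ from matrix factorizations of $f$ to those of $f'$. In the other direction, write $Y[x]=Y\otimes_KK[x]$ and define a triangle functor $\iota_*$ by
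$$(\iota_*Y)^p=Y^p[x]\oplus Y^{p+1}[x](-w),\qquad \partial(u,v)=(\partial u+xv,\ bu-\partial v).$$
Both functors commute with degree shifts. We recall their standard properties.

\begin{lemma}\label{koszul}
Let $Y$ be a matrix factorization of $f'$ and $Z$ one of $f$.

{\rm(1)} $\Hom(Z,\iota_*Y)\cong\Hom(\iota^*Z,Y)$ and $\Hom(\iota_*Y,Z)\cong\Hom(Y,\iota^*Z(w)[-1])$.

{\rm(2)} $\iota^*\iota_*Y\cong\Cone(\overline b:Y\to Y(1-w))[-1]$.

{\rm(3)} $\iota_*\iota^*Z\cong\Cone(x:Z(-w)\to Z)$.
\end{lemma}

\begin{proof}
(1) The map $\iota_*Y\to Y$ sending $(u,v)$ to $u$ modulo $x$ is surjective and commutes with $\partial$. Its kernel is contracted by $(xu,v)\mapsto(0,u)$. Since the $Z^p$ are free, this gives the first isomorphism. An element of the Hom complex from $\iota_*Y$ to $Z$ is a pair $(\alpha,\beta)$ of maps defined on the two summands. Reducing $\beta$ modulo $x$ is a surjective chain map onto the Hom complex from $Y(-w)[1]$ to $\iota^*Z$, and its kernel is contracted by $(\alpha,x\beta)\mapsto(\pm\beta,0)$. This gives the second isomorphism.

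(2) is read off from the formula for $\partial$.

(3) The cone maps onto $Z/xZ$ with contractible kernel. So it represents the functor $\Hom(\iota^*(-),\iota^*Z)$, as does $\iota_*\iota^*Z$.
\end{proof}

Define rational numbers $w_i$ by
\begin{equation}\label{weights}
w_0=0,\qquad w_{i-1}+2w_i=1\quad(i\geq1),
\end{equation}
and put $L_r=2^{-r}\Z$. We have $w_i=\frac13(1-(-2)^{-i})$. So for $i\geq1$ we have $0<w_i\leq\frac12$, and $2^iw_i$ is an odd integer. In particular, $w_r$ generates the cyclic group $L_r/\Z$, and for $r\geq2$,
\begin{equation}\label{cosets}
w_r\notin L_{r-1},\qquad w_r,\,2w_r\notin L_{r-2}.
\end{equation}
For $r\geq0$, let $R_r=K[x_1,\dots,x_r]$ with $\deg x_i=w_i$. Put $x_0=1$ and
$$f_r=\sum_{i=1}^r x_{i-1}x_i^2 .$$
We denote by $\MF_r$ the homotopy category of those matrix factorizations of $f_r$ whose terms are generated in degrees belonging to $L_r$. For $Y,Z\in\MF_r$, we have
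\begin{equation}\label{off}
\Hb(Y,Z(l))=0\qquad\text{if }l\in\Q\setminus L_r .
\end{equation}
Let $\one\in\MF_0$ be the object with $\one^0=K$ and $\one^1=0$. Then $\Hom(\one,\one(l)[p])$ is $K$ if $l\in\Z$ and $p=-2l$, and is zero otherwise.

\begin{lemma}\label{serre}
{\rm(1)} $\MF_r$ is Hom-finite with Serre functor $\nu=(-w_1-\cdots-w_r)[r]$.

{\rm(2)} Let $r\geq1$. Every finitely generated $L_r$-graded $R_r/(f_r)$-module $N$ has a stabilization $N^{\rm st}\in\MF_r$. It represents the functor sending $Z$ to the space of homotopy classes of maps from $Z$ to the sequence having $N(p)$ in position $2p$ and $0$ in odd positions. Stabilization takes short exact sequences to triangles, and modules of finite projective dimension to zero.
\end{lemma}

\begin{proof}
For $r=0$ we have $\MF_0\simeq D^b(\fmod K)$. Let $r\geq1$. By [E] and [B], taking the cokernel of $\partial^{-1}$ identifies $\MF_r$ with the stable category of graded maximal Cohen-Macaulay modules over $R_r/(f_r)$, and with the graded singularity category of this ring. We obtain (2) by taking for $N^{\rm st}$ the image of $N$ in the latter category.

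The ring $R_r/(f_r)$ has an isolated singularity. Indeed, suppose that $f_r$ and its partial derivatives vanish at a point over $\overline K$ whose last non-zero coordinate is $x_t$. Then $t\geq2$, since $f_r$ vanishes. The equation $\partial f_r/\partial x_t=0$ gives $2x_{t-1}=0$, and so $\partial f_r/\partial x_{t-1}=x_t^2\neq0$, a contradiction. The ring is Gorenstein of dimension $r-1$, and its canonical module is its degree shift by $1-\sum w_i$. By graded Auslander-Reiten duality (see [IT]), the Serre functor is $(1-\sum w_i)[r-2]=(-\sum w_i)[r]$.
\end{proof}

We use two instances of the functor $\iota_*$. For $r\geq1$, the decomposition $f_r=f_{r-1}+x_r(x_{r-1}x_r)$ with $x=x_r$ gives
$$\psi=\psi_r:\MF_{r-1}\to\MF_r,\qquad \psi Z=\iota_*Z .$$
For $r\geq2$, the decomposition $f_r=f_{r-2}+x_{r-1}(x_{r-2}x_{r-1}+x_r^2)$ with $x=x_{r-1}$ and $R'=R_{r-2}[x_r]$ gives
$$\varphi=\varphi_r:\MF_{r-2}\to\MF_r,\qquad \varphi Y=\iota_*(Y[x_r]).$$

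\begin{lemma}\label{homs}
Let $Z,Z'\in\MF_{r-1}$, $Y,Y'\in\MF_{r-2}$ and $l\in\Q$, where $r\geq 1$ in {\rm(1)} and $r\geq 2$ otherwise.

{\rm(1)} $\Hb(\psi Z,\psi Z'(l))\cong\Hb(Z,Z'(l))\oplus\Hb(Z,Z'(l+w_r)[-1])$.

{\rm(2)} $\Hb(\varphi Y,\varphi Y'(l))\cong\Hb(Y,Y'(l))\oplus\Hb(Y,Y'(l-w_r))$.

{\rm(3)} $\Hb(\varphi Y,\psi Z(l))\cong\Hb(\psi Y,Z(l))$.

{\rm(4)} $\Hb(\psi Z,\varphi Y(l))\cong\Hb(Z,\psi Y(l+w_r)[-1])$.

{\rm(5)} There is a triangle $\varphi Y(-w_r)\xrightarrow{x_r}\varphi Y\to\psi\psi Y\to\varphi Y(-w_r)[1]$.
\end{lemma}

\begin{proof}
For $\psi$ we have $\overline b=0$, so $\iota^*\psi Z\cong Z\oplus Z(-w_r)[1]$, and (1) follows from Lemma \ref{koszul}(1). The reduction of $\varphi_rY$ modulo $x_r$ is $\psi_{r-1}Y$. So (3) and (4) follow from Lemma \ref{koszul}(1), and (5) from Lemma \ref{koszul}(3).

For $\varphi$ we have $\overline b=x_r^2$. By Lemma \ref{koszul}(1), (2) and the equality $[2]=(1)$, the left side of (2) is
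$$\Hb\big(Y[x_r],\ \Cone(x_r^2:Y'[x_r](l-2w_r)\to Y'[x_r](l))\big).$$
Now $\Hb(Y[x_r],Y'[x_r](l))=\bigoplus_{e\geq0}\Hb(Y,Y'(l-ew_r))\,x_r^e$. Multiplication by $x_r^2$ is injective on these spaces, and its cokernel is the sum of the terms with $e=0$ and $e=1$.
\end{proof}

Put $Q_r=\psi_r\cdots\psi_1\one$, and let $\D_r$ be the thick subcategory of $\MF_r$ generated by the objects $Q_r(l)$ with $l\in L_r$. It is stable under degree shifts by $L_r$, so $\nu$ restricts to its Serre functor. Clearly $\psi\D_{r-1}\subseteq\D_r$. We also have $\varphi\D_{r-2}\subseteq\D_r$. Indeed, for $Y\in\D_{r-2}$ the morphism $x_r^2:\varphi Y(-2w_r)\to\varphi Y$ is zero by Lemma \ref{homs}(2), (\ref{cosets}) and (\ref{off}). So $\varphi Y$ is a direct summand of its cone, and this cone lies in $\D_r$ by Lemma \ref{homs}(5) and the octahedral axiom.

We define $M_r\in\D_r$ by $M_0=\one$, $M_1=\psi M_0$ and
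$$M_r=\varphi M_{r-2}\ \oplus\ \psi M_{r-1}\ \oplus\ \varphi(\nu M_{r-2})(w_r)\qquad(r\geq2).$$
The following proposition should be compared with [HO].

\begin{proposition}\label{strong}
The object $M_r$ is the direct sum of a full strong exceptional sequence in $\D_r$ of length $\rho_r=\frac13(2^{r+1}+(-1)^r)$. Consequently $A_r=\End(M_r)$ is a basic algebra of finite global dimension with $\rho_r$ simple modules, and $\D_r\simeq D^b(\fmod A_r)$.
\end{proposition}

\begin{proof}
The case $r=0$ is clear. For $r=1$, the object $M_1=Q_1$ is the factorization $x_1\cdot x_1$. It is exceptional by Lemma \ref{homs}(1), and it generates $\D_1$ because $Q_1(\frac12)\cong Q_1[1]$. Let $r\geq2$, and denote the three summands of $M_r$ by $B_1,B_2,B_3$, in the order written. We apply Lemma \ref{homs}, using (\ref{cosets}) and (\ref{off}) to discard terms.

By (1) and (2), the functors $\psi$ and $\varphi$ preserve the graded spaces $\Hb$ up to isomorphism. So by induction each $B_i$ is the sum of a strong exceptional sequence. By (4), (3) and (2) respectively,
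$$\Hb(B_2,B_1)=\Hb(B_3,B_2)=\Hb(B_3,B_1)=0 .$$
In the other direction we find
\begin{align*}
\Hb(B_1,B_2)&\cong\Hb(\psi M_{r-2},M_{r-1}),\\
\Hb(B_1,B_3)&\cong\Hb(M_{r-2},\nu M_{r-2}),\\
\Hb(B_2,B_3)&\cong\Hb(M_{r-1},\psi(\nu M_{r-2})(2w_r)[-1])\cong\Hb(M_{r-1},\nu\psi M_{r-2}).
\end{align*}
The last step uses $(2w_r)[-1]=(-w_{r-1})[1]$ and Lemma \ref{serre}(1). Since $\psi M_{r-2}$ is a direct summand of $M_{r-1}$, induction and Serre duality show that all three spaces are concentrated in degree $0$. Thus $M_r$ is the sum of a strong exceptional sequence of length $\rho_{r-1}+2\rho_{r-2}=\rho_r$.

It remains to show that $\mathscr T=\thick(M_r)$ equals $\D_r$. Put $C=\varphi Q_{r-2}$. The group $L_r/L_{r-2}$ is cyclic of order $4$ with generator $w_r$, and we read the following congruences in it. By induction, $\mathscr T$ contains $Q_r(l)$ for $l\equiv0,2w_r$, and $C(l)$ for $l\equiv0,w_r$. Consider the triangles
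$$C(l-w_r)\to C(l)\to Q_r(l)\to C(l-w_r)[1].$$
Those with $l\equiv0$ and $l\equiv 2w_r$ show that $\mathscr T$ contains $C(l)$ for the two remaining classes of $l$ as well. The same triangles then give $Q_r(l)\in\mathscr T$ for all $l\in L_r$. The last assertion follows from Lemma \ref{tilt}.
\end{proof}

\section{Maximal orthogonal subcategories of large degree}

We now verify the conditions of Theorem \ref{criterion} for $A_r$. Throughout this section, $m\geq1$ and
$$r=2m-1,\qquad \rho=\rho_r=\frac{4^m-1}{3}=1+4+\cdots+2^{r-1}.$$
Put
$$E=\psi_r\,\varphi_{r-1}\varphi_{r-3}\cdots\varphi_2\one ,$$
so that $E=\psi_1\one$ if $m=1$. By the definition of $M_r$, the object $E$ is one of its indecomposable summands. So it corresponds to an indecomposable projective $A_r$-module. From (\ref{weights}) we get
\begin{equation}\label{congr}
w_t\equiv(-2)^{r-t}w_r\pmod\Z\qquad(1\leq t\leq r).
\end{equation}

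Over $\mathbb C$, the next lemma is contained in [AT].

\begin{lemma}\label{gen}
Put $E_i=E(-iw_r)$ for $i\in\Z$. Then $E_0,\dots,E_{\rho-1}$ generate $\D_r$.
\end{lemma}

\begin{proof}
Since $w_r$ generates $L_r/\Z$, every $E(l)$ with $l\in L_r$ has the form $E_i[p]$. Using Lemma \ref{homs}(5) to replace the functors $\varphi$ in the definition of $E$ by $\psi\psi$, one at a time, we see that $Q_r$ lies in the thick subcategory generated by these objects. So the $E_i$ with $i\in\Z$ generate $\D_r$. It is therefore enough to prove that
\begin{equation}\label{slide}
\thick(E_0,\dots,E_{\rho-1})=\thick(E_1,\dots,E_\rho),
\end{equation}
since this subcategory is then stable under $(w_r)$ and $(-w_r)$.

Write $R=R_r$. For odd $t$ with $1\leq t\leq r$, let $J'_t\subseteq R$ be the ideal generated by the $x_i$ with $i<t$ odd and the $x_i$ with $i>t$ even. Put $J_t=(J'_t,x_t)$ and $J_{-1}=R$. Then
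$$f_r\equiv x_{t-1}x_t^2\pmod{J'_t},\qquad (J'_t,x_{t-1})=J_{t-2}.$$
Put $N_t=(R/J_t)^{\rm st}$. We have $N_{-1}=0$. Moreover $N_r\cong E$, because $J_r=(x_1,x_3,\dots,x_r)$ and repeated use of the first isomorphism in Lemma \ref{koszul}(1) shows that $E$ represents the same functor as $N_r$.

There are exact sequences of $R/(f_r)$-modules
\begin{gather*}
0\to (R/J_{t-2})(-2w_t)\xrightarrow{x_t^2}R/(J'_t,f_r)\to R/(J'_t,x_t^2)\to0,\\
0\to (R/J_t)(-w_t)\xrightarrow{x_t}R/(J'_t,x_t^2)\to R/J_t\to0 .
\end{gather*}
The variables generating $J'_t$, together with $f_r$, form a homogeneous regular sequence. So $R/(J'_t,f_r)$ has finite projective dimension over $R/(f_r)$, and Lemma \ref{serre}(2) yields a triangle
\begin{equation}\label{tri}
N_t(-w_t)\to N_{t-2}(-2w_t)[1]\to N_t\to N_t(-w_t)[1].
\end{equation}
By (\ref{congr}), the object $E_i(-w_t)$ has the form $E_{i+2^{r-t}}[p]$.

Let $\Sigma_t$ be the set of sums of subsets of $\{2^{r-u}\mid u\text{ odd},\ t<u\leq r\}$. Thus $\Sigma_r=\{0\}$, and $\Sigma_{t-2}$ is the disjoint union of $\Sigma_t$ and $\Sigma_t+2^{r-t}$. By (\ref{tri}) and descending induction on $t$, some degree shift of $N_t$ is an iterated extension of objects $E_i[p_i]$, with one factor for each $i\in\Sigma_t$. For $t=-1$, this expresses the zero object as such an extension. The least element of $\Sigma_{-1}$ is $0$ and the greatest is $\rho$. If an iterated extension is zero, then each of its factors lies in the thick subcategory generated by the others. Applying this to the factors indexed by $0$ and by $\rho$ gives (\ref{slide}).
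\end{proof}

By Lemma \ref{serre}(1) and the equality $r+1=2m$, the functor $\nu[1]$ is a degree shift:
$$\nu[1]=(\gamma),\qquad\text{where }\ \gamma=m-(w_1+\cdots+w_r)\in L_r .$$
Adding the equations (\ref{weights}) for $1\leq i\leq r$ gives $3(w_1+\cdots+w_r)=r+w_r$. Hence
\begin{equation}\label{key}
3\gamma=m+1-w_r,\qquad 2\gamma=\frac{6m+4-4^{1-m}}{9}.
\end{equation}
The first equation says that $(\nu[1])^3$ sends $E_i$ to $E_{i+1}[2m+2]$.

\begin{proposition}\label{verify}
Let $j\geq3$ with $j\equiv3\pmod{2^r}$. Then $d=2\gamma(j\rho+1)-1$ is an integer with $d\geq3$, and $X_0=E$ satisfies the hypotheses of Theorem \ref{criterion} for $A=A_r$. Moreover, $A_r$ is connected.
\end{proposition}

\begin{proof}
Put $g=j\gamma$, so that $X_i=E(ig)$. Since $2^r\gamma\in\Z$, it follows from (\ref{key}) that
$$g\equiv-w_r\pmod\Z\qquad\text{and}\qquad g>1 .$$
In particular $X_i$ has the form $E_i[p]$, and (a) follows from Lemma \ref{gen}. The object $E$ is exceptional by Proposition \ref{strong}.

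To prove (b), let $(\varepsilon,I)$ run through the pairs with $\varepsilon\in\{0,1\}$ and $I\subseteq\{2,4,\dots,r-1\}$, and put
$$w_I=\sum_{t\in I}w_t,\qquad e(\varepsilon,I)=\varepsilon+\sum_{t\in I}2^{r-t}.$$
The largest value of $e(\varepsilon,I)$ is $\frac13(2^r+1)=2^r-\rho$, so
\begin{equation}\label{range}
\varepsilon+|I|\leq e(\varepsilon,I)\leq 2^r-\rho .
\end{equation}
By Lemma \ref{homs}(1) and (2), we have
$$\Hom(X_0,X_i[p])\cong\bigoplus_{(\varepsilon,I)}\Hom\big(\one,\one(ig+\varepsilon w_r-w_I)[p-\varepsilon]\big).$$
By (\ref{congr}), the number $ig+\varepsilon w_r-w_I$ is congruent to $(e(\varepsilon,I)-i)w_r$ modulo $\Z$. Since $w_r$ has order $2^r$ in $\Q/\Z$, the summand indexed by $(\varepsilon,I)$ is non-zero if and only if
\begin{equation}\label{cond}
i\equiv e(\varepsilon,I)\pmod{2^r}\qquad\text{and}\qquad p=\varepsilon(1-2w_r)+2w_I-2ig .
\end{equation}
Suppose that (\ref{cond}) holds and that $i>-\rho$. By (\ref{range}) we have $e(\varepsilon,I)-2^r\leq-\rho<i$, so the congruence forces $i\geq e(\varepsilon,I)\geq0$. As $0<w_t\leq\frac12$ and $g>1$, we conclude that
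$$p\leq\varepsilon+|I|-2i\leq-i\leq0 .$$
This proves (b).

Next, $j\rho+1\equiv3\rho+1=2^{r+1}\equiv0\pmod{2^r}$. So $\gamma(j\rho+1)$ is an integer, and it is at least $2$ because $2\gamma\geq1$ and $j\rho+1\geq4$. Thus $d\geq3$ is an integer, and the degree shift by $\gamma(j\rho+1)$ equals $[d+1]$. Therefore
$$\nu X_0=E(\gamma)[-1]\cong E(-j\rho\gamma)[d]=X_{-\rho}[d],$$
which is (c).

Finally, the pair $(1,\emptyset)$ in (\ref{cond}) shows that $\Hb(X_i,X_{i+1})\neq0$ for all $i$. Since the $X_i$ are indecomposable and generate $D^b(\fmod A_r)$, the algebra $A_r$ is connected.
\end{proof}

All the ingredients of the main theorem are now available.

\begin{proof}[Proof of Theorem \ref{main}]
Put $\Lambda=T_j(A_r)$ and $X=F_*E$. Then $\Lambda$ is connected and self-injective with $j\rho=s-1$ simple modules, and $X$ is indecomposable and non-projective. By (\ref{key}), the integer $d$ of Proposition \ref{verify} equals $n-1$. So (1) follows from Theorem \ref{criterion}.

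By Lemma \ref{corr}, $\Gamma$ is an $(n-1)$-Auslander algebra of global dimension $n$. It has $s$ simple modules, and it is connected because $\Lambda$ is connected and $\Hom_\Lambda(\Lambda,X)\neq0$. The $\Gamma$-module $\Hom_\Lambda(\Lambda\oplus X,\Lambda)$ is projective-injective and has $s-1$ non-isomorphic indecomposable summands. So at most one indecomposable injective $\Gamma$-module is non-projective. If $S$ is a simple $\Gamma$-module with $\pd_\Gamma S=n$, then $\Ext^n_\Gamma(S,\Gamma)\neq0$, and so the injective envelope of $S$ is a direct summand of $I^n(\Gamma)$. This last term of the minimal injective resolution has no non-zero projective summands. Hence there is at most one such $S$, and there is one because $\gldim\Gamma=n$.
\end{proof}

\begin{corollary}
Let $K$ be any field.

{\rm(1)} For every integer $t\geq4$, there is a connected higher Auslander $K$-algebra with at most $t$ simple modules and global dimension greater than $\frac1{12}\,t\,(\log_2t-2)$.

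{\rm(2)} For every real number $C$, there is an infinite arithmetic progression of integers $d$ with the following property: for each $d$ in it, some connected non-semisimple self-injective $K$-algebra $\Lambda$ with $\ell$ simple modules, where $d>C\ell$, admits a maximal $(d-1)$-orthogonal subcategory of $\fmod\Lambda$ with $\ell+1$ indecomposable objects.
\end{corollary}

\begin{proof}
(1) Take $j=3$ and choose $m$ with $4^m\leq t<4^{m+1}$. Then $n>\frac23m4^m$, while $4^m>t/4$ and $2m>\log_2t-2$.

(2) Fix $m$ with $2\gamma>C$, and let $j$ run through $3,\ 3+2^r,\ 3+2\cdot2^r,\dots$. The integers $d=2\gamma(j\rho+1)-1$ form an arithmetic progression, and $d\geq 2\gamma j\rho>C\ell$ for $\ell=j\rho$.
\end{proof}

We close with the smallest cases of Theorem \ref{main}.

\begin{example}
For $j=3$ the numerical data are as follows.
$$\begin{array}{l|ccccc}
m&1&2&3&4&5\\ \hline
\text{number of simple }A_r\text{-modules}&1&5&21&85&341\\
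\text{number }s\text{ of simple }\Gamma\text{-modules}&4&16&64&256&1024\\
2s-2&6&30&126&510&2046\\
\gldim\Gamma&4&28&156&796&3868
\end{array}$$
For $m=1$ we have $A_1=K$. Then $\Lambda$ is the radical square zero algebra of an oriented cycle with three vertices, $X$ is simple, and $\Gamma$ is a Nakayama algebra. For $m=2$ and $K=\mathbb C$, the polynomial $f_3$ defines the simple surface singularity of type $D_5$. For $m\geq3$ and every admissible $j$, we have $\gldim\Gamma>2s$. By [Gu] and [DR], the algebra $\Gamma$ is then neither a Nakayama algebra nor quasi-hereditary, although it has only one simple module of maximal projective dimension, just as the connected algebras in [HuZ] do.
\end{example}

\end{document}
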